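\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\go}{\mathfrak o}
\newcommand{\calN}{\mathcal N}
\newcommand{\calU}{\mathcal U}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\pka}{\partial_\kappa}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Straightening sublinear rays]{Straightening sublinear rays and the SBE invariance of sublinearly Morse boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pallier and Qing showed that a sublinear biLipschitz equivalence (SBE) between proper geodesic spaces induces a homeomorphism between their $\kappa$-Morse boundaries, provided that $\kappa$ dominates the additive error. We give a short, self-contained proof. The main step is that every sublinear ray lies, up to a multiple of its own error term, along a genuine quasi-geodesic with controlled constants. This quasi-geodesic is a limit of shortest paths in a graph in which travel along the ray is cheap.
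\end{abstract}

\maketitle

\section{Introduction}

Sublinear biLipschitz equivalences (SBEs) are defined like quasi-isometries, except that the additive error may grow sublinearly with the distance to a base-point. They come from Cornulier's study of asymptotic cones \cite{Cor11,Cor19}. Two invariance results are known for boundaries:
\begin{enumerate}
\item quasi-isometries preserve the sublinearly Morse boundaries of proper geodesic spaces, by Qing, Rafi and Tiozzo \cite[Theorem A(2)]{QRT24};
\item SBEs preserve the Gromov boundaries of hyperbolic spaces, by Cornulier \cite{Cor19}.
\end{enumerate}
Pallier and Qing \cite{PQ} found a common generalization. This paper gives a simpler proof of their theorem.

\subsection{Boundaries}
Let $\kappa$ be a sublinear function. Roughly speaking, a quasi-geodesic ray is $\kappa$-Morse if a quasi-geodesic that comes sublinearly close to it far away must have stayed within a multiple of $\kappa$ of it earlier on. Classes of such rays form the $\kappa$-Morse boundary $\pka X$, built in \cite{QR22} for $\mathrm{CAT}(0)$ spaces and in \cite{QRT24} for all proper geodesic spaces. Both the points and the topology of $\pka X$ are defined by tests on quasi-geodesics, which suits quasi-isometries well.

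\subsection{Sublinear biLipschitz equivalence}
The following is Theorem A of \cite{PQ}. All terms are defined in Section~\ref{sec:prelim}.

\begin{introthm}[Theorem~\ref{thm:main}]\label{thm:A}
Let $\Phi\colon X\to Y$ be an $(L,\theta)$-SBE between proper geodesic metric spaces. If $\kappa$ is concave, nondecreasing, sublinear and dominates $\theta$, then $\Phi$ induces a homeomorphism $\Phi_\star\colon\pka X\to\pka Y$.
\end{introthm}

The difficulty is that the image of a quasi-geodesic under $\Phi$ is only a \emph{sublinear ray} \cite{Pal20}, and the definition of $\pka Y$ says nothing about those. The approach of \cite{PQ} is to extend the Morse property to sublinear rays, to follow it through $\Phi$ and an inverse of $\Phi$, and to return to the boundary through geodesic representatives. Along the way, images of quasi-geodesics have to be treated as though they were quasi-geodesics; see the proofs of Proposition 3.3 and Theorem 4.4 there. For the related problem of first passage percolation, Jana and Qing \cite{JQ} use a characterization of sublinearly Morse rays by paths of bounded slope, after \cite{DMS10,ADT17}.

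\subsection{Sublinear rays}
We remove the difficulty by replacing sublinear rays with actual quasi-geodesics.

\begin{introthm}[Theorem~\ref{thm:straight}]\label{thm:B}
Given $L$ and $\theta$, there is $q$ with the following property. For every $(L,\theta)$-ray $\gamma$ in a proper geodesic space, some $(q,q)$-quasi-geodesic ray meets each of the balls $B(\gamma(t),q\,\theta(t))$, $t\geqslant0$, and is contained in their union.
\end{introthm}

Thus $\Phi$ matches the quasi-geodesics of $X$ with those of $Y$, with control on the constants, and Theorem~\ref{thm:A} follows from a single distance estimate, \eqref{eq:key} below. We need no Morse property for sublinear rays, no geodesic representatives and no inverse of $\Phi$. Beyond the definition of the topological space $\pka X$, the only result we quote is the Arzel\`a--Ascoli theorem.

The closest earlier results to Theorem~\ref{thm:B} find a geodesic near a sublinear ray when the space is hyperbolic \cite[Lemma 3.4]{Pal20} or the ray is $\kappa$-Morse \cite[Lemma 3.4]{PQ}. Theorem~\ref{thm:B} assumes neither. Making a quasi-geodesic out of a path by taking shortcuts is a known device, used for instance in \cite{ACGH17}, and making a subset cheap to cross recalls the coning-off of \cite{Far98}. Lemma~\ref{lem:surgery} is a variant of the surgery lemma \cite[Lemma 4.3]{QR22}, in which the target ray is geodesic. The condition in Proposition~\ref{prop:criterion} is \cite[Definition 2.8]{PQ} and is close to \cite[Proposition 3.10]{QRT24}; we prove that it is equivalent to the original definition. The final continuity argument follows the pattern of \cite{QRT24} and \cite[Theorem 4.4]{PQ}.

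\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains the definitions and elementary estimates. In Section~\ref{sec:rays} we prove Theorem~\ref{thm:B} and deduce that SBEs preserve $\kappa$-Morse rays. Section~\ref{sec:boundary} deals with the topology and completes the proof of Theorem~\ref{thm:A}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and sublinear estimates}
The spaces $X$ and $Y$ are proper and geodesic, each with a base-point $\go$. We write $\|x\|=d(\go,x)$, and $B(x,r)$ is the closed ball. A function $\eta\colon[0,\infty)\to[1,\infty)$ is \emph{sublinear} if $\eta(t)=o(t)$. The functions $\kappa$ and $\theta$ are always sublinear, concave and nondecreasing. Put
\[
\kappa(x)=\kappa(\|x\|),\qquad \calN_\kappa(Z,D)=\{x: d(x,Z)\leqslant D\kappa(x)\},
\]
and write $D\ll r$ if $D\leqslant r/(2\kappa(r))$. For fixed $D$ this holds for all large $r$.

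We write $a\lesssim b$ if $a\leqslant Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The constant $C$ may depend on $\kappa$, $\theta$, $\Phi$ and on the numbers $L$, $q$, $D$ in the hypotheses. It never depends on the points, times or rays considered.

\begin{lemma}\label{lem:kappa}
The following hold for $\kappa$, and likewise for $\theta$.
\begin{enumerate}
\item For each $\eps>0$ there is $C_\eps$ such that $\kappa(t)\leqslant\eps|s-t|+C_\eps\kappa(s)$ for all $s,t\geqslant0$.
\item If $1+s\asymp1+t$, then $\kappa(s)\asymp\kappa(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Being concave and positive, $\kappa$ is subadditive. So $\kappa(t)\leqslant\kappa(s)+\kappa(|s-t|)$, and (1) follows because $\kappa(u)-\eps u$ is bounded above and $\kappa\geqslant1$. If $t\leqslant n(1+s)$ with $n$ an integer, then $\kappa(t)\leqslant n\kappa(1)+n\kappa(s)$. This gives (2).
\end{proof}

\subsection{Quasi-geodesics and $\theta$-rays}
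An \emph{$(L,\theta)$-ray} is a map $\gamma\colon[0,\infty)\to X$ with $\gamma(0)=\go$ and
\[
\tfrac1L|s-t|-\theta(\max(s,t))\leqslant d(\gamma(s),\gamma(t))\leqslant L|s-t|+\theta(\max(s,t)).
\]
A \emph{$(q,Q)$-quasi-geodesic} satisfies the same conditions with $q\geqslant1$ in place of $L$ and a constant $Q\geqslant0$ in place of $\theta$. As in \cite{QRT24}, it is required to be continuous. We shorten $(q,q)$-quasi-geodesic to \emph{$q$-quasi-geodesic}.

For a quasi-geodesic $\alpha$, let $\alpha_r$ be its first point of norm $r$, and $\alpha|_r$ its initial segment up to $\alpha_r$. If $\alpha$ is a $q$-quasi-geodesic, then $1+\|\alpha(t)\|\asymp1+t$, so $\kappa(\alpha(t))\asymp\kappa(t)$. Moreover, $\alpha$ does not visit $B(\go,R)$ after time $q(R+q)$, so
\begin{equation}\label{eq:initial}
\alpha\cap B(\go,R)\subset\alpha|_\rho\qquad\text{whenever }\rho>q^2(R+q)+q.
\end{equation}

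For quasi-geodesics $\alpha$ and $\beta$, write $\alpha\sim\beta$ if $d(\alpha(t),\beta)=o(t)$. This relation is transitive by the triangle inequality. It is also symmetric. Indeed, choose $s_n$ with $d(\alpha(n),\beta(s_n))=o(n)$. Then $s_n$ is comparable to $n$ for large $n$, and $|s_{n+1}-s_n|=o(n)$. So each $s$ is within $o(s)$ of some $s_n$, and $d(\beta(s),\alpha)=o(s)$.

\subsection{The $\kappa$-Morse boundary}

\begin{definition}[{\cite[Definition 3.2]{QRT24}}]\label{def:morse}
A quasi-geodesic $\beta$ is \emph{$\kappa$-Morse} if there is a proper function $m_\beta\colon[1,\infty)\times[0,\infty)\to[0,\infty)$, called its \emph{gauge}, with the following property. For every sublinear $\eta$ and every $r>0$ there is $R>0$ such that each $(q,Q)$-quasi-geodesic $\alpha$ with $m_\beta(q,Q)\ll r$ satisfies
\[
d(\alpha_R,\beta)\leqslant\eta(R)\quad\Longrightarrow\quad\alpha|_r\subset\calN_\kappa(\beta,m_\beta(q,Q)).
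\]
\end{definition}

By properness, the pairs $(q,Q)$ with $m_\beta(q,Q)\ll r$ form a bounded set for each $r$.

The boundary $\pka X$ is the set of $\kappa$-Morse quasi-geodesics modulo $\sim$. Fix any gauge for each of them. Let $\calU(\beta,r)$ be the set of $\bfa\in\pka X$ such that
\[
\alpha|_r\subset\calN_\kappa(\beta,m_\beta(q,Q))\quad\text{for every $(q,Q)$-quasi-geodesic $\alpha\in\bfa$ with $m_\beta(q,Q)\ll r$.}
\]
The neighbourhoods of $\bfb\in\pka X$ are the sets that contain $\calU(\beta,r)$ for some $\beta\in\bfb$ and $r>0$; see \cite[Section 4]{QRT24} and \cite[Section 2.4]{PQ}.

\subsection{Sublinear biLipschitz equivalence}\label{subsec:sbe}
A map $\Phi\colon X\to Y$ is an \emph{$(L,\theta)$-SBE} if $Y=\calN_\theta(\Phi(X),D)$ for some $D$ and, for all $x_1,x_2\in X$,
\[
\tfrac1Ld(x_1,x_2)-\theta(\max_i\|x_i\|)\leqslant d(\Phi x_1,\Phi x_2)\leqslant Ld(x_1,x_2)+\theta(\max_i\|x_i\|).
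\]
We say that $\kappa$ \emph{dominates} $\theta$ if $\kappa(t)\geqslant C_1\theta(t)+C_2$ for large $t$, where $C_1>0$ and $C_2$ are constants. Since $\kappa\geqslant1$ and $\theta$ is nondecreasing, this implies $\theta\lesssim\kappa$. From now on we fix such $\Phi$ and $\kappa$.

Call $x\in X$ and $x'\in Y$ \emph{$D$-matched} if
\[
d(\Phi x,x')\leqslant D\bigl(\kappa(x)+\kappa(x')\bigr).
\]
There is $D_0$ such that the two base-points are $D_0$-matched and every point of either space is $D_0$-matched with a point of the other. This fact and the next lemma are all that we use about $\Phi$ in order to construct the homeomorphism. Both are symmetric in $X$ and $Y$.

\begin{lemma}\label{lem:match}
Let $(x,x')$ and $(z,z')$ be $D$-matched pairs. Then:
\begin{enumerate}
\item $1+\|x\|\asymp1+\|x'\|$ and $\kappa(x)\asymp\kappa(x')$;
\item $d(x,z)+\kappa(x)\asymp d(x',z')+\kappa(x')$;
\item for some $D'$ depending only on $D$, the point $x$ is $D'$-matched with every point of $B(x',D\kappa(x'))$, and $x'$ is $D'$-matched with every point of $B(x,D\kappa(x))$.
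\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $D\geqslant D_0$. The SBE inequalities and the triangle inequality give
\begin{equation}\label{eq:E}
d(x,z)+E\asymp d(x',z')+E,\qquad E=\kappa(x)+\kappa(z)+\kappa(x')+\kappa(z').
\end{equation}
Take first $(z,z')=(\go,\go)$. Then $E$ is at most $\eps(\|x\|+\|x'\|)$ plus a constant depending on $\eps$. Choosing $\eps$ small gives $1+\|x\|\asymp1+\|x'\|$, and (1) follows from Lemma~\ref{lem:kappa}(2).

By (1), we may replace $E$ in \eqref{eq:E} by $\kappa(x)+\kappa(z)$ on the left and by $\kappa(x')+\kappa(z')$ on the right. By Lemma~\ref{lem:kappa}(1) we have $\kappa(z)\lesssim d(x,z)+\kappa(x)$, and similarly for $z'$. This proves (2).

Finally, let $w\in B(x,D\kappa(x))$ and $w'\in B(x',D\kappa(x'))$. By (1), $d(\Phi x,w')\lesssim\kappa(x)$ and $d(\Phi w,x')\leqslant d(\Phi w,\Phi x)+d(\Phi x,x')\lesssim\kappa(w)+\kappa(x')$. This is (3).
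\end{proof}

\section{SBE invariance of $\kappa$-Morse rays}\label{sec:rays}

\subsection{Straightening $\theta$-rays}

\begin{theorem}\label{thm:straight}
There is $q$, depending only on $L$ and $\theta$, such that for every $(L,\theta)$-ray $\gamma$ in $X$ some $q$-quasi-geodesic meets every ball $B(\gamma(t),q\,\theta(t))$ and lies in the union of these balls.
\end{theorem}

\begin{proof}
\emph{A Lipschitz ray.} Put $t_0=0$ and $t_{i+1}=t_i+\theta(t_i)$. Lemma~\ref{lem:kappa}(1) gives $\theta(t_{i+1})\lesssim\theta(t_i)$, so
\[
d(\gamma(t_i),\gamma(t))\lesssim\theta(t_i)=t_{i+1}-t_i\qquad\text{for }t\in[t_i,t_{i+1}].
\]
Let $p$ agree with $\gamma$ at each $t_i$ and follow a geodesic at constant speed in between. Then $p$ is Lipschitz and $d(p(t),\gamma(t))\lesssim\theta(t)$. Hence $|s-t|\lesssim d(p(s),p(t))+\theta(s)+\theta(t)$, and the last term can be absorbed by Lemma~\ref{lem:kappa}(1). So there is $K=K(L,\theta)\geqslant1$ such that $p$ is $K$-Lipschitz and
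\begin{equation}\label{eq:p}
|s-t|\leqslant Kd(p(s),p(t))+K\theta(s)\qquad\text{for all }s,t\geqslant0.
\end{equation}
It now suffices to find a $2K$-quasi-geodesic that meets each ball $B_t=B(p(t),2K^2\theta(t))$ and lies in their union.

\emph{Shortest paths.} Form a graph with vertex set $X$ and two kinds of edges. A \emph{step} joins any two points at distance at most $1/(2K)$. For each integer $n\geqslant0$, a \emph{rail} joins $p(n)$ to $p(n+1)$. The ends of any edge are at distance at most $K$. Subdividing a geodesic shows that any $x,y\in X$ are joined by at most $2Kd(x,y)+1$ steps.

Fix an integer $N$ and take a path from $p(0)=\go$ to $p(N)$ with the fewest edges. Let $\alpha_N$ be the path in $X$ obtained by replacing each edge with a geodesic run in unit time. It is $K$-Lipschitz. By minimality, $|i-j|\leqslant2Kd(\alpha_N(i),\alpha_N(j))+1$ at integer times $i,j$. Rounding to the nearest integers shows that $\alpha_N$ is a $(2K,2K)$-quasi-geodesic segment.

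\emph{They follow $p$.} Cut the edge path into pieces that are alternately a run of steps, possibly empty, and a single rail, beginning and ending with a run. Labelling the ends of each rail by their parameters, we get integers $0=n_0,n_1,\dots,n_J=N$ such that the $j$th piece goes from $p(n_j)$ to $p(n_{j+1})$. Put $\ell_j=|n_{j+1}-n_j|$. These two points are also joined by $\ell_j$ rails, so the piece has at most $\ell_j$ edges. If it is a run of steps, then $d(p(n_j),p(n_{j+1}))\leqslant\ell_j/(2K)$, and \eqref{eq:p} gives
\[
\ell_j\leqslant2K\theta(n_j).
\]
This also holds for a rail, where $\ell_j=1$. Hence the $j$th piece of $\alpha_N$ lies in $B_{n_j}$. Conversely, given $t<N$, let $j$ be the last index with $n_j\leqslant t$. Then $t-n_j<\ell_j\leqslant2K\theta(t)$, so the point $p(n_j)$ of $\alpha_N$ lies in $B_t$.

\emph{The limit.} By \eqref{eq:p}, $\|p(n)\|\geqslant n/K-\theta(0)$. So the domains of the $\alpha_N$ exhaust $[0,\infty)$, and by Arzel\`a--Ascoli a subsequence converges locally uniformly to a $2K$-quasi-geodesic $\alpha$. The balls $B_n$, for integers $n$, leave every bounded set. Their union is therefore closed, and it contains $\alpha$. For fixed $t$ and $N>t$, the path $\alpha_N$ meets $B_t$ at a time bounded independently of $N$. So $\alpha$ meets $B_t$ too.
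\end{proof}

\subsection{$\kappa$-Morse rays}
Definition~\ref{def:morse} refers to the first point at a prescribed radius, which $\Phi$ does not respect. The next lemma lets us use whole rays instead.

\begin{lemma}\label{lem:surgery}
Let $\alpha$ and $\beta$ be $q$-quasi-geodesics and let $x\in\alpha$. There is a $2q^3$-quasi-geodesic $\zeta\sim\beta$ that coincides with $\alpha$ up to a point of norm at least
\[
\frac{\|x\|}{2q^2}-2d(x,\beta)-3q.
\]
\end{lemma}

\begin{proof}
Write $x=\alpha(t_0)$ and $\delta=d(x,\beta)=d(x,\beta(s_0))$, and put $\eps=1/(2q^3)$. For $0\leqslant t\leqslant t_0$ and $s\geqslant s_0$, consider
\begin{align*}
F(t,s)&=d(\alpha(t),\beta(s))-\eps(t_0-t)-\eps(s-s_0)\\
&\geqslant(1/q-\eps)(s-s_0)+s_0/q-q-\eps t_0-\|\alpha(t)\|.
\end{align*}
As $\eps<1/q$, the function $F$ attains its minimum at some $(t_1,s_1)$. From $F(t_1,s_1)\leqslant F(t_0,s_0)=\delta$ we get $\|\alpha(t_1)\|\geqslant s_0/q-q-\eps t_0-\delta$. Since $s_0\geqslant(\|x\|-\delta)/q-1$ and $t_0\leqslant q\|x\|+q^2$, this is at least the bound in the statement.

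Let $\zeta$ be the concatenation of $\alpha[0,t_1]$, a unit speed geodesic $\sigma$ from $\alpha(t_1)$ to $\beta(s_1)$, and $\beta[s_1,\infty)$. Clearly $d(\zeta(u),\zeta(v))\leqslant q|u-v|+2q$, and the required lower bound holds within each of the three pieces. For $t\leqslant t_1$ and $s\geqslant s_1$, minimality gives
\[
d(\alpha(t),\beta(s))\geqslant\eps(t_1-t)+d(\alpha(t_1),\beta(s_1))+\eps(s-s_1).
\]
Taking $s=s_1$ or $t=t_1$ and using the triangle inequality, we find for $w\in\sigma$ that
\[
d(\alpha(t),w)\geqslant\eps(t_1-t)+d(\alpha(t_1),w),\qquad d(w,\beta(s))\geqslant d(w,\beta(s_1))+\eps(s-s_1).
\]
So $d(\zeta(u),\zeta(v))\geqslant\eps|u-v|$ when $u$ and $v$ belong to different pieces.
\end{proof}

\begin{proposition}\label{prop:criterion}
A quasi-geodesic $\beta$ is $\kappa$-Morse if and only if for every $q$ there is $M(q)$ such that all $q$-quasi-geodesics $\alpha\sim\beta$ lie in $\calN_\kappa(\beta,M(q))$.
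\end{proposition}

\begin{proof}
Suppose that $\beta$ is $\kappa$-Morse and that $\alpha\sim\beta$ is a $q$-quasi-geodesic. Apply Definition~\ref{def:morse} with $\eta(R)=1+d(\alpha_R,\beta)$, or any sublinear majorant of it, and let $r\to\infty$. This shows that $M(q)=m_\beta(q,q)$ works.

Conversely, suppose that $M$ exists. Enlarging it, we may take it continuous with $M(q)\geqslant q$. Let $\beta$ be a $q_0$-quasi-geodesic, and define the proper function
\[
m_\beta(q,Q)=M(2\bar q^{\,3}),\qquad \bar q=\max(q,Q,q_0).
\]
Given $\eta$ and $r$, the number $\bar q$ is bounded over all pairs with $m_\beta(q,Q)\ll r$. So one $R$ satisfies $R/(2\bar q^{\,2})-2\eta(R)-3\bar q\geqslant r$ for all these pairs. Let $\alpha$ be a $(q,Q)$-quasi-geodesic for such a pair, with $d(\alpha_R,\beta)\leqslant\eta(R)$. Lemma~\ref{lem:surgery} with $x=\alpha_R$ gives a $2\bar q^{\,3}$-quasi-geodesic $\zeta\sim\beta$ that contains $\alpha|_r$. Hence $\alpha|_r\subset\calN_\kappa(\beta,m_\beta(q,Q))$.
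\end{proof}

\subsection{Matched rays}
Call quasi-geodesics $\beta$ in $X$ and $\beta'$ in $Y$ \emph{$D$-matched} if every point of either one is $D$-matched with a point of the other, and \emph{matched} if this holds for some $D$. In that case, taking infima in Lemma~\ref{lem:match}(2) gives
\begin{equation}\label{eq:key}
d(x,\beta)+\kappa(x)\asymp d(x',\beta')+\kappa(x')\qquad\text{for all $D$-matched points $x,x'$.}
\end{equation}

\begin{proposition}\label{prop:partner}
For every $q$ there is $\hat q$ such that each $q$-quasi-geodesic in either space is $\hat q$-matched with a $\hat q$-quasi-geodesic in the other.
\end{proposition}

\begin{proof}
Given a $q$-quasi-geodesic $\alpha$, choose $\gamma(t)$ in the other space $D_0$-matched with $\alpha(t)$, with $\gamma(0)=\go$. By Lemma~\ref{lem:match},
\[
\kappa(\gamma(t))\asymp\kappa(t),\qquad d(\gamma(s),\gamma(t))+\kappa(s)\asymp|s-t|+\kappa(s).
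\]
So $\gamma$ is a $(C,C\kappa)$-ray, with $C$ depending only on $q$. Apply Theorem~\ref{thm:straight} to it. By Lemma~\ref{lem:match}(3), every point of the ball about $\gamma(t)$ in that theorem is matched with $\alpha(t)$, with a constant depending only on $q$.
\end{proof}

\begin{proposition}\label{prop:invariance}
Let the quasi-geodesics $\alpha,\beta$ in $X$ be matched with $\alpha',\beta'$ in $Y$ respectively.
\begin{enumerate}
\item $\alpha\sim\beta$ if and only if $\alpha'\sim\beta'$.
\item $\beta$ is $\kappa$-Morse if and only if $\beta'$ is $\kappa$-Morse.
\end{enumerate}
\end{proposition}

\begin{proof}
Matched points have comparable norms and $\kappa$ is sublinear, so (1) follows from \eqref{eq:key}.

For (2), suppose that $\beta$ is $\kappa$-Morse and let $\zeta'\sim\beta'$ be a $q$-quasi-geodesic. It is $\hat q$-matched with a $\hat q$-quasi-geodesic $\zeta$ in $X$, and $\zeta\sim\beta$ by (1). Proposition~\ref{prop:criterion} gives $\zeta\subset\calN_\kappa(\beta,M(\hat q))$. By \eqref{eq:key} and Lemma~\ref{lem:match}(1), we get $\zeta'\subset\calN_\kappa(\beta',M')$, where $M'$ depends only on $q$, $\beta$ and $\beta'$. So $\beta'$ is $\kappa$-Morse, by Proposition~\ref{prop:criterion} again. The converse is symmetric.
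\end{proof}

\section{SBE on $\kappa$-Morse boundaries}\label{sec:boundary}

\subsection{The induced map}
For $[\alpha]\in\pka X$, put $\Phi_\star[\alpha]=[\alpha']$, where $\alpha'$ is any quasi-geodesic matched with $\alpha$. By Propositions~\ref{prop:partner} and~\ref{prop:invariance}, this is a well-defined bijection $\pka X\to\pka Y$. Its inverse is given by the same rule.

The sets $\alpha'$ and $\Phi\alpha$ lie in $\kappa$-neighbourhoods of each other. Hence $\Phi_\star[\alpha]$ is the unique class whose rays $\zeta$ satisfy $d(\Phi\alpha(t),\zeta)=o(t)$. In this sense $\Phi_\star$ is induced by $\Phi$, and it is the map of \cite[Definition 4.3]{PQ}.

\subsection{Proof of Theorem~\ref{thm:A}}

\begin{theorem}\label{thm:main}
If $\Phi\colon X\to Y$ is an $(L,\theta)$-SBE and $\kappa$ dominates $\theta$, then $\Phi_\star\colon\pka X\to\pka Y$ is a homeomorphism.
\end{theorem}

\begin{proof}
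By symmetry it suffices to show that $\Phi_\star$ is continuous. Let $\bfb\in\pka X$, $\beta'\in\Phi_\star\bfb$ and $r>0$. Choose $\beta$ matched with $\beta'$, so that $\beta\in\bfb$. We must find $\rho$ with
\[
\Phi_\star\,\calU(\beta,\rho)\subset\calU(\beta',r).
\]

Choose $q$ bounding both entries of every pair $(q_1,Q_1)$ with $m_{\beta'}(q_1,Q_1)\ll r$. Let $\hat q$ be given by Proposition~\ref{prop:partner}, and put $m=m_\beta(\hat q,\hat q)$. By Lemma~\ref{lem:match}(1) and \eqref{eq:key}, there is $C\geqslant1$ such that all $\hat q$-matched points $x,x'$ satisfy
\begin{equation}\label{eq:C}
\|x\|\leqslant C(1+\|x'\|),\qquad x\in\calN_\kappa(\beta,m)\ \Longrightarrow\ x'\in\calN_\kappa(\beta',C).
\end{equation}
Let $R$ be given by Definition~\ref{def:morse} for $\beta'$, $r$ and $\eta=C\kappa$. Using \eqref{eq:initial}, take $\rho$ so large that $m\ll\rho$ and that, on every $\hat q$-quasi-geodesic $\alpha$, the points of norm at most $C(1+R)$ belong to $\alpha|_\rho$.

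Now let $\bfa\in\calU(\beta,\rho)$, and let $\alpha'\in\Phi_\star\bfa$ be a $(q_1,Q_1)$-quasi-geodesic with $m_{\beta'}(q_1,Q_1)\ll r$. Then $\alpha'$ is a $q$-quasi-geodesic, so it is $\hat q$-matched with a $\hat q$-quasi-geodesic $\alpha$. By Proposition~\ref{prop:invariance}, $\alpha\in\bfa$. The point $\alpha'_R$ is $\hat q$-matched with some $x\in\alpha$, and $\|x\|\leqslant C(1+R)$. Therefore
\[
x\in\alpha|_\rho\subset\calN_\kappa(\beta,m),
\]
and \eqref{eq:C} gives $d(\alpha'_R,\beta')\leqslant C\kappa(R)$. By the choice of $R$, we conclude that $\alpha'|_r\subset\calN_\kappa(\beta',m_{\beta'}(q_1,Q_1))$. Thus $\Phi_\star\bfa\in\calU(\beta',r)$.
\end{proof}

\end{document}
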